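\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{ques}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{{\rm TV}}

\title{Heat kernel comparison and cutoff for random walks\\ on increasing subsets of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lazy random walk on the hypercube, censored to an increasing set of constant density, mixes in $O(n\log n)$ steps. This conjecture of Ding and Mossel was recently proved by Chen~\cite{CP}. We determine the exact asymptotics from a typical starting point. For \emph{every} increasing set of density at least $(\log n)^{-0.99}$, the censored walk started from a typical point has cutoff at $\frac12n\log n$, with the same window and the same Gaussian profile as the walk on the whole cube. Both restrictions are needed: the statement fails at density $(\log n)^{-1.01}$, and cutoff from the worst starting point can fail even at density $1-o(1)$. The proof rests on two comparison inequalities, valid for all increasing sets. The first bounds the relative entropy of the censored walk with respect to the uncensored walk at all times. The second shows that, well before the mixing time, the heat kernel of a dense increasing set is close in $L^1$ to the restriction of the heat kernel of the cube.
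\end{abstract}

\section{Introduction}
On the discrete hypercube, functional inequalities describe the convergence of the random walk very accurately: the sharp log-Sobolev inequality gives even the leading constant in the mixing time~\cite{DSC}. Once the walk is confined to a subset, the product structure behind this accuracy disappears. For increasing subsets a dimension-free Poincar\'e inequality survives, but the log-Sobolev inequality does not, and the known general bounds on the mixing time lose a factor depending on the set. In this paper we compare the confined walk directly with the walk on the cube, through inequalities that are averaged over the starting point. We show that in this averaged sense nothing is lost.

\subsection{Cutoff for random walks on increasing sets}
We write the cube as $\{-1,1\}^n$, with $n\ge3$ and uniform measure $\mu$. The point $y^{\oplus i}$ is $y$ with its $i$-th coordinate flipped. A set $A$ is \emph{increasing} if $y\in A$ and $y'\ge y$ coordinatewise imply $y'\in A$. Throughout, $A$ is a non-empty increasing set, $a=\mu(A)$ is its density, and $\nu=\mu(\cdot\mid A)$.

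The \emph{censored walk} picks a uniformly random coordinate, resamples it, and rejects the move if the result lies outside $A$. Thus $P(y,y^{\oplus i})=\frac1{2n}$ whenever $y,y^{\oplus i}\in A$. The chain is irreducible and reversible with respect to $\nu$. Put
\[
d_x(k)=\|P^k(x,\cdot)-\nu\|_{\TV},\qquad t_{\rm mix}(\delta)=\min\{k:\max_{x\in A}d_x(k)\le\delta\}.
\]

Ding and Mossel~\cite{DM} introduced this chain in order to sample critical percolation conditioned on a crossing. They proved $t_{\rm mix}(1/4)=O_a(n^3)$ and asked whether the truth is $O_a(n\log n)$. The bound $O_a(n^2)$ follows from the next inequality, in which
\[
\cE_A(h)=\frac14\sum_{i=1}^n\underset{y\sim\nu}{\E}\left[(h(y)-h(y^{\oplus i}))^2\one_{\{y^{\oplus i}\in A\}}\right].
\]

\begin{theorem}[Fei and Ferreira Pinto Jr.~{\cite[Theorem 1.6]{FF}}]\label{thm:FF}
For every non-empty increasing set $A$, in any dimension, and every $h:A\to\mathbb R$,
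\[
{\rm Var}_\nu[h]\le\frac{\cE_A(h)}{1-\sqrt{1-a}}\le\frac2a\,\cE_A(h).
\]
\end{theorem}

Chang, Sun and Yu~\cite{CSY} gave a short inductive proof, with an extra factor $2$; their version would serve us equally well. Santos, Tripathi and Youssef~\cite{STY} proved a log-Sobolev inequality of the optimal order for almost all increasing sets, and showed that it fails for some dense ones. Chen~\cite{CP} then proved the Ding--Mossel conjecture, and an appendix by Peres gives the bound $13a^{-1}\log(e/a)\,n\log(en)$.

On the whole cube much more is known. The walk has \emph{cutoff}~\cite{Aldous}, meaning that $t_{\rm mix}(\delta)/t_{\rm mix}(1-\delta)\to1$ for every $\delta\in(0,1)$. Moreover, by Diaconis, Graham and Morrison~\cite{DGM}, its distance to equilibrium after $\frac12n\log n+sn$ steps converges to
\[
\Theta(s):={\rm erf}\bigl(e^{-s}/\sqrt8\bigr).
\]
With the order of magnitude settled, one would like to know how much of this picture remains.

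\begin{ques}
Does censoring to a dense increasing set preserve cutoff? Does it change the constant $\frac12$, the window, or the profile?
\end{ques}

Our main result is that, from all but a vanishing fraction of the starting points, it changes none of them.

\begin{theorem}[Universal cutoff]\label{thm:cutoff}
Let $A_n\subseteq\{-1,1\}^n$ be increasing sets whose densities satisfy $a_n\log n/(\log\log n)^4\to\infty$. Then
\[
\lim_{n\to\infty}\ \underset{x\sim\nu}{\E}\left[\,\sup_{k\ge0}\Bigl|d_x(k)-\Theta\Bigl(\frac kn-\frac12\log n\Bigr)\Bigr|\,\right]=0 .
\]
\end{theorem}

No symmetry, regularity or bound on the influences is assumed. Typical starting points are a standard setting for cutoff in inhomogeneous spaces; see for instance~\cite{BLPS}. They also have a direct meaning for sampling: $\E_{x\sim\nu}d_x(k)$ is the total variation distance between two states of the stationary chain, $k$ steps apart, and two independent samples from $A$.

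\begin{example}[Percolation]
Take critical percolation on a rhombus made of $n$ hexagons, and let $A$ be the event of a left-to-right crossing. This is the example that opens~\cite{DM}, and it has $a=1/2$. By Theorem~\ref{thm:cutoff}, the number of updates needed to turn a typical crossing configuration into a new one, up to error $\delta$, is $\frac12n\log n+(\Theta^{-1}(\delta)+o(1))n$.
\end{example}

For arbitrary densities, the dependence on $a$ becomes additive. Let
\[
\bar t_{\rm mix}(\delta)=\min\{k:\E_{x\sim\nu}d_x(k)\le\delta\}.
\]

\begin{theorem}\label{thm:additive}
For every $\delta\in(0,1/2)$ there is a constant $C_\delta$ such that every non-empty increasing set satisfies
\[
\bar t_{\rm mix}(\delta)\le\frac12n\log n+C_\delta\,\frac na\log^4\frac ea .
\]
\end{theorem}

\begin{example}[Two subcubes]
Let $A=B_1\cup B_2$, where $B_1,B_2$ are increasing subcubes, each fixing $j$ coordinates, on disjoint sets of coordinates. As $j\to\infty$ we have $a\sim2^{1-j}$ and $\nu(B_1)\to\frac12$. The walk can leave $B_1$ only from $B_1\cap B_2$, so a step of the stationary chain enters or leaves $B_1$ with probability at most $j2^{-j}/n$. Hence $\E_{x\sim\nu}d_x(k)\ge\frac12-o(1)-kj2^{-j}/n$, and $\bar t_{\rm mix}(1/4)$ is at least of order $n/(a\log(1/a))$. So Theorem~\ref{thm:additive} is sharp up to powers of $\log(e/a)$. Also, Theorem~\ref{thm:cutoff} fails when $a\log(1/a)\log n\to0$, so its density condition is sharp up to powers of $\log\log n$.
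\end{example}

The exceptional starting points cannot be dispensed with. Let $\cL=n(P-I)$ and $P_t=e^{t\cL}$. In this continuous-time walk every coordinate attempts a resampling at rate one, so one unit of time corresponds to $n$ steps.

\begin{theorem}[No cutoff from the worst start]\label{thm:worst}
There are increasing sets $A_n$ with $\mu(A_n)\to1$ such that, for every $c\in(0.575,0.6)$,
\[
\lim_{n\to\infty}\ \max_{x\in A_n}\|P_{c\log n}(x,\cdot)-\nu\|_{\TV}=\frac12 .
\]
\end{theorem}

Worst-case cutoff for a lazy chain is equivalent to that for its continuous-time version~\cite{CSC}, so it fails for the discrete-time walk on these sets too.

\subsection{Relative entropy and heat kernel comparison}
Write $\rho=e^{-t}$. The heat kernels of $A$ and of the cube, each taken with respect to its own uniform measure, are
\[
p_t(x,y)=\frac{P_t(x,y)}{\nu(y)},\qquad q_t(x,y)=\prod_{i=1}^n(1+\rho x_iy_i).
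\]
The uncensored walk started at $x$ has at time $t$ the law $m_{t,x}=q_t(x,\cdot)\mu$, the product measure with mean $\rho x$. Let $D(\cdot\|\cdot)$ denote relative entropy, and set
\[
\cH(t)=\underset{x\sim\nu}{\E}\,D\bigl(P_t(x,\cdot)\,\big\|\,m_{t,x}\bigr).
\]
The censored walk may reject of the order of $\sqrt n$ moves per unit time, as it does on a Hamming ball of density $1/2$. Nevertheless, the rejections leave very little trace on its endpoint.

\begin{theorem}[Entropy comparison]\label{thm:entropy}
There is an absolute constant $C$ such that $\cH(t)\le Ca^{-1}\log^4n$ for every non-empty increasing set and every $t\ge0$.
\end{theorem}

After a while the trace disappears altogether.

\begin{theorem}[Heat kernel comparison]\label{thm:kernel}
There is an absolute constant $C$ with the following property. Let $A$ be a non-empty increasing set, let $\delta\in(0,1/2)$, and put $\Lambda=\log\frac{3\log n}{a\delta}$. Then
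\[
\|p_t-q_t\|_{L^1(\nu\otimes\nu)}\le\delta\qquad\text{for all }\ t\ge\frac14\log n+\frac{C\Lambda^4}{a\delta^2}.
\]
\end{theorem}

For a dense set, then, \emph{censoring} the walk at every step has asymptotically the same effect as \emph{conditioning} the uncensored walk to end in $A$. This holds from about half the mixing time onward, when the walk is still far from equilibrium.

The proof in~\cite{CP} bounds hitting times, and this loses a factor depending on $a$. A gain from curvature, as in~\cite{Salez}, is not assumed here either. We instead follow the relative entropy method of Yau~\cite{Yau}, with the uncensored walk as the reference. The key observation is that the entropy created by rejections is \emph{linear} in the starting point. By reversibility, its mean can be expressed exactly through the autocorrelation of the set of pivotal coordinates. We bound this autocorrelation by applying Theorem~\ref{thm:FF} along a nested sequence of random restrictions, in the spirit of the $H^{-1}$ estimates of hydrodynamic limits~\cite{KL}. This gives Theorem~\ref{thm:entropy}.

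Only polylogarithmically many bits then separate the two walks, and we can afford to remove them at a rate that is not sharp. For this step we borrow from Chen~\cite{CP} the idea of strengthening the Poincar\'e inequality on sections by hypercontractivity of the ambient cube. We combine it with a truncation argument of spectral profile type~\cite{GMT}.

\subsection{Organization}
Section~\ref{sec:entropy} proves Theorem~\ref{thm:entropy}, and Section~\ref{sec:kernel} upgrades it to Theorem~\ref{thm:kernel}. Section~\ref{sec:cutoff} deduces Theorems~\ref{thm:cutoff} and~\ref{thm:additive}. Section~\ref{sec:worst} gives the construction for Theorem~\ref{thm:worst}, and Section~\ref{sec:open} lists some open problems.

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}
\subsection{Preliminaries}
The letter $C$ denotes an absolute constant that may change from line to line. We write $\lambda[F]$ for the integral of $F$ against a measure $\lambda$. Let $(X_t)$ be the continuous-time censored walk with $X_0\sim\nu$, and let $\pi_t$ be the law of $(X_0,X_t)$, which is symmetric. For $t>0$ define on $A\times A$
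\[
\lambda_t(x,y)=q_t(x,y)\nu(x)\nu(y)=\frac1a\,\nu(x)\,m_{t,x}(y),\qquad g_t=\frac{p_t}{q_t}>0 .
\]
Then $\pi_t=g_t\lambda_t$, and
\begin{equation}\label{eq:Hg}
\cH(t)=\pi_t[\log g_t]+\log(1/a).
\end{equation}

For $y\in A$ let $u_i(y)=\one_{\{y^{\oplus i}\notin A\}}$ indicate that the coordinate $i$ is \emph{pivotal}, and let $u=(u_1,\dots,u_n)$. Since $A$ is increasing, $u_i(y)=1$ forces $y_i=1$.

\begin{lemma}\label{lem:level1}
Let $Y$ be uniform on an increasing set $B$ of density $\alpha>0$ in a cube. Then $\Pp(Y^{\oplus i}\notin B)=\E Y_i$, and $\sum_i(\E Y_i)^2\le2\log(1/\alpha)$. In particular, $\kappa:=\sum_i\nu[u_i]\le\sqrt{2n\log(1/a)}$.
\end{lemma}
\begin{proof}
The points of $B$ at which $i$ is not pivotal come in pairs, which cancel in $\E Y_i$. The law of $Y$ has relative entropy $\log(1/\alpha)$ with respect to the uniform measure. This is at least the sum of the relative entropies of the marginals, and the $i$-th of these is at least $\frac12(\E Y_i)^2$ by Pinsker's inequality. The last claim follows by Cauchy--Schwarz.
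\end{proof}

The failure of $q_t$ to solve the heat equation on $A$ is measured by
\begin{equation}\label{eq:beta}
\beta_t(x,y):=\frac12\sum_iu_i(y)\left(1-\frac{q_t(x,y^{\oplus i})}{q_t(x,y)}\right)=\frac{\rho}{1-\rho^2}\sum_iu_i(y)(x_i-\rho).
\end{equation}
The second expression follows from $\frac{x_i}{1+\rho x_i}=\frac{x_i-\rho}{1-\rho^2}$. With $\cL$ acting on the variable $y$, we have on $A\times A$
\[
\partial_tp_t=\cL p_t,\qquad \partial_tq_t=\frac12\sum_{i=1}^n\bigl(q_t(x,y^{\oplus i})-q_t(x,y)\bigr)=\cL q_t-\beta_tq_t .
\]

\begin{lemma}\label{lem:evolution}
Let $\Phi$ be convex and $C^1$ on $(0,\infty)$, and let $B_\Phi(r,r')=\Phi(r)-\Phi(r')-\Phi'(r')(r-r')\ge0$. Then for $t>0$,
\[
\frac{d}{dt}\lambda_t[\Phi(g_t)]=-\frac12\sum_i\lambda_t\Bigl[\one_{\{y^{\oplus i}\in A\}}B_\Phi\bigl(g_t(x,y),g_t(x,y^{\oplus i})\bigr)\Bigr]+\lambda_t\Bigl[\beta_t\bigl(g_t\Phi'(g_t)-\Phi(g_t)\bigr)\Bigr].
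\]
\end{lemma}
\begin{proof}
Dropping the subscript $t$, we have
\[
\partial_t\bigl(q\Phi(g)\bigr)=\Phi'(g)\,\cL p+\bigl(\Phi(g)-g\Phi'(g)\bigr)(\cL q-\beta q).
\]
Integrate against $\nu\otimes\nu$. The part containing $\beta$ is the last term in the statement. Since $\cL$ is self-adjoint, the rest is $\lambda_t\bigl[g\,\cL(\Phi'(g))+\cL(\Phi(g)-g\Phi'(g))\bigr]$. An edge along which $g$ changes from $r$ to $r'$ contributes $-\frac12B_\Phi(r,r')$ to this integrand.
\end{proof}

\subsection{Entropy Production Part}
Define the autocorrelation of the pivotal set, and its Laplace transform, by
\[
\Psi(s)=\sum_i\E\bigl[u_i(X_0)u_i(X_s)\bigr]\in[0,n],\qquad R=\int_0^\infty e^{-s}\Psi(s)\,ds .
\]

\begin{lemma}\label{lem:HR}
For all $t\ge0$ we have $\cH(t)\le C(1+R\log n)$.
\end{lemma}
\begin{proof}
We have $\cH(t)\to0$ as $t\downarrow0$, because $P_t(x,y)=O(t)$ and $\log(1/m_{t,x}(y))=O(\log(1/t))$ for $y\ne x$, while $m_{t,x}(x)\to1$. By~\eqref{eq:Hg} and Lemma~\ref{lem:evolution} with $\Phi(r)=r\log r$, we have $\cH'(t)\le\pi_t[\beta_t]$.

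Let $\chi_i(y)=y_i$. Then $\cL\chi_i=-\chi_i+u_i$, and therefore
\[
P_t\chi_i=\rho\chi_i+\int_0^te^{-(t-s)}P_su_i\,ds .
\]
Using reversibility and $u_i\chi_i=u_i$, we get
\[
\sum_i\E\bigl[u_i(X_t)(\chi_i(X_0)-\rho)\bigr]=\sum_i\nu\bigl[u_i(P_t\chi_i-\rho\chi_i)\bigr]=\int_0^te^{-(t-s)}\Psi(s)\,ds .
\]
By~\eqref{eq:beta}, this gives the identity
\[
\pi_t[\beta_t]=\frac{e^{-2t}}{1-e^{-2t}}\int_0^te^s\Psi(s)\,ds\ge0 .
\]
Integrating in $t$ and exchanging the integrals,
\[
\cH(t)\le\int_0^\infty\Psi(s)\,\frac{e^s}2\log\frac1{1-e^{-2s}}\,ds\le C\int_0^\infty e^{-s}\Psi(s)\log\Bigl(e+\frac1s\Bigr)\,ds .
\]
The range $s<n^{-2}$ contributes $O(1)$, since $\Psi\le n$. The remaining range contributes $O(R\log n)$.
\end{proof}

\subsection{Random Restriction Part}
Theorem~\ref{thm:entropy} follows from Lemma~\ref{lem:HR} and the next estimate.

\begin{lemma}\label{lem:R}
$R\le Ca^{-1}\log^3n$.
\end{lemma}
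\begin{proof}
Since $R\le n$, we may assume that $a\ge1/n$. Let $G_i=\int_0^\infty e^{-s}P_su_i\,ds$ and $G=(G_1,\dots,G_n)$. Then $0\le G_i\le1$ and $(I-\cL)G_i=u_i$, so
\begin{equation}\label{eq:Rvar}
R=\nu\bigl[\langle G,u\rangle\bigr]=\nu\bigl[|G|^2\bigr]+\sum_i\cE_A(G_i).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm.

Let $Y\sim\nu$, and independently let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. For $0\le j\le K:=\lceil4\log_2n\rceil$, let $S_j=\{i:U_i\le2^{-j}\}$, and let $\cF_j$ be generated by $U$ and $(Y_i)_{i\notin S_j}$. Given $\cF_j$, the vector $Y_{S_j}$ is uniform on an increasing subset of $\{-1,1\}^{S_j}$, which we call the $j$-th \emph{section}. Let $\alpha_j>0$ be its density. Each section is selected with probability proportional to its density. Consequently, for every $\varphi\ge0$,
\begin{equation}\label{eq:sizebias}
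\E\varphi(\alpha_j)\le\frac1a\sup_{0<\alpha\le1}\alpha\varphi(\alpha),
\qquad\text{and}\qquad \E\bigl[\alpha_{j+1}^{-1}\mid\cF_j\bigr]\le\alpha_j^{-1}.
\end{equation}

Evaluate $G$ and $u$ at $Y$, and set $b^j=\E[u\mid\cF_j]$. Telescoping gives
\begin{equation}\label{eq:telescope}
R=\E\langle G,b^0\rangle+\sum_{j=0}^{K-1}\E\bigl\langle G-\E[G\mid\cF_j],\,b^{j+1}\bigr\rangle+\E\langle G,u-b^K\rangle .
\end{equation}
The first term is at most $\sqrt{2R\log(1/a)}$, by Lemma~\ref{lem:level1} and~\eqref{eq:Rvar}. The last is at most $n^{-2}$, since $\Pp(S_K\ne\varnothing)\le n^{-3}$.

Now fix $j<K$. Put $\theta=an^{-3}$ and $w(\alpha)=1/\max(\alpha,\theta)$. By~\eqref{eq:sizebias}, $\Pp(\alpha_j<\theta)\le n^{-3}$. Hence, by Cauchy--Schwarz, the $j$-th term of the sum in~\eqref{eq:telescope} is at most
\begin{equation}\label{eq:CS}
n^{-2}+\E\Bigl[\alpha_j\bigl|G-\E[G\mid\cF_j]\bigr|^2\Bigr]^{1/2}\,\E\Bigl[w(\alpha_j)|b^{j+1}|^2\Bigr]^{1/2}.
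\end{equation}
Apply Theorem~\ref{thm:FF} to each $G_i$ on the $j$-th section. A given direction belongs to $S_j$ with probability $2^{-j}$, independently of $Y$, so
\begin{equation}\label{eq:factor1}
\E\Bigl[\alpha_j\bigl|G-\E[G\mid\cF_j]\bigr|^2\Bigr]\le2\cdot2^{-j}\sum_i\cE_A(G_i)\le2^{1-j}R .
\end{equation}

For the other factor, write $b=b^{j+1}$ and fix a coordinate $i$. Let $\tilde b_i$ and $\tilde\alpha_j$ be the values that $b_i$ and $\alpha_j$ take when $U_i$ is replaced by $0$. We claim that
\begin{equation}\label{eq:move}
w(\alpha_j)\,b_i^2\le4\,w(\tilde\alpha_j)\,\tilde b_i^2 .
\end{equation}
This is trivial if $i\in S_{j+1}$. If $i\notin S_{j+1}$ and $Y_i=-1$, then $b_i=0$. Suppose that $i\notin S_{j+1}$ and $Y_i=1$. Let $\alpha^+=\alpha_{j+1}$, and let $\alpha^-\le\alpha^+$ be the density of the section obtained by changing $Y_i$ to $-1$. Then
\[
b_i=\frac{\alpha^+-\alpha^-}{\alpha^+}\le2\,\frac{\alpha^+-\alpha^-}{\alpha^++\alpha^-}=2\tilde b_i .
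\]
Also $\alpha_j\ge\tilde\alpha_j$, because releasing a coordinate that was fixed to $1$ cannot increase the density of an increasing set. As $w$ is non-increasing, \eqref{eq:move} follows.

The right side of~\eqref{eq:move} is independent of the event $\{i\in S_{j+1}\}$, and on that event $\tilde b_i=b_i$ and $\tilde\alpha_j=\alpha_j$. Summing over $i$ and applying Lemma~\ref{lem:level1} on the $(j+1)$-st section, we obtain
\[
\E\bigl[w(\alpha_j)|b|^2\bigr]\le2^{j+3}\,\E\Bigl[w(\alpha_j)\sum_{i\in S_{j+1}}b_i^2\Bigr]\le2^{j+4}\,\E\Bigl[w(\alpha_j)\log\frac1{\alpha_{j+1}}\Bigr].
\]
By Jensen's inequality and the second part of~\eqref{eq:sizebias}, we may replace $\alpha_{j+1}$ by $\alpha_j$ on the right. Since $\theta\le1/e$, we have $\alpha w(\alpha)\log(1/\alpha)\le\log(1/\theta)\le4\log n$ for all $\alpha\in(0,1]$. The first part of~\eqref{eq:sizebias} now yields
\begin{equation}\label{eq:factor2}
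\E\bigl[w(\alpha_j)|b^{j+1}|^2\bigr]\le2^{j+6}a^{-1}\log n .
\end{equation}
The powers of $2$ in~\eqref{eq:factor1} and~\eqref{eq:factor2} cancel. Substituting into~\eqref{eq:CS} and~\eqref{eq:telescope} gives $R\le C+CK\sqrt{Ra^{-1}\log n}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:kernel}}\label{sec:kernel}
Theorem~\ref{thm:entropy} says that $\log g_t$ is at most polylogarithmic on most of the mass of $\pi_t$. We halve this bound repeatedly, and then finish with the Poincar\'e inequality. Set $Q=Ca^{-1}\log^4n$, with $C$ chosen so that $\cH(t)+1\le Q$ for all $t$.

\subsection{Preliminaries}
Let $m$ be a product probability measure on the cube. Let $T^m_\eps$ be the noise operator that resamples each coordinate from $m$, independently with probability $\eps$. For $h:A\to\mathbb R$, extended by zero outside $A$, put
\[
\cD_m(h)=\sum_{i=1}^n\ \sum_{y\in A:\,y^{\oplus i}\in A}m(y)\bigl(h(y)-h(y^{\oplus i})\bigr)^2 .
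\]

\begin{lemma}\label{lem:biased}
\begin{itemize}
\item[(a)] $\sum_{y,y'\in A}m(y)m(y')(h(y)-h(y'))^2\le2\cD_m(h)$.
\item[(b)] Suppose that $m(y_i=1)\in[\frac14,\frac34]$ for all $i$, and that $m(h\ne0)\le\sigma\le1$. Then for all $\eps\in(0,1]$,
\[
m\bigl[h^2\,T^m_\eps\one_A\bigr]\le\eps\cD_m(h)+\sigma^{\eps/4}\,m[h^2].
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $m=\mu$, Theorem~\ref{thm:FF} bounds the left side by $4a\cE_A(h)=\cD_\mu(h)$. For general $m$ we use a standard encoding of biased bits (see~\cite{Keller}). By continuity we may assume that all marginals are dyadic. Represent $y_i$ by a string of unbiased bits, with $y_i=1$ if and only if the string is lexicographically at least a suitable threshold string. This map is increasing, so $A$ lifts to an increasing set. Flipping the $l$-th bit changes $y_i$ only if the first $l-1$ bits agree with the threshold, which has probability $2^{1-l}$. These probabilities sum to at most $2$, and the $i$-th edge term in $\cD_m(h)$ does not depend on $y_i$. So the lift of $h$ has $\cD_\mu$-energy at most $2\cD_m(h)$, and (a) follows from the uniform case.

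(b) Let $y\sim m$, and let $y'$ be obtained from $y$ by the noise. Condition on the resampled set and on the coordinates outside it, apply (a) to the resulting section, and average. This gives
\[
2m\bigl[h^2\,T^m_\eps\one_A\bigr]-2m\bigl[h\,T^m_\eps h\bigr]=\E\bigl[\one_A(y)\one_A(y')(h(y)-h(y'))^2\bigr]\le2\eps\cD_m(h).
\]
Each marginal of $m$ satisfies ${\rm Ent}(f^2)\le(2\log3){\rm Var}(f)\le4{\rm Var}(f)$, by~\cite[Theorem A.2]{DSC}. Tensorization and hypercontractivity~\cite[Theorem 3.5]{DSC} then give $m[h\,T^m_\eps h]\le\|h\|_{L^r(m)}^2$ with $r=1+\sqrt{1-\eps}\le2-\eps/2$. By H\"older's inequality this is at most $\sigma^{2/r-1}m[h^2]\le\sigma^{\eps/4}m[h^2]$.
\end{proof}

Part (b) is useful only where $T^m_\eps\one_A$ is not too small. The next lemma shows that this is so on most of the mass of $\pi_t$, and it also controls the error term $\beta_t$.

\begin{lemma}\label{lem:errors}
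Suppose that $\rho=e^{-t}\le1/2$.
\begin{itemize}
\item[(a)] $\pi_t[|\beta_t|]\le4\rho\sqrt{\kappa Q}$.
\item[(b)] Let $\eps\in(0,1]$ and $Z(x,y)=(T^{m_{t,x}}_\eps\one_A)(y)$. Then $\pi_t(Z<a\eta)\le2\eta+2\rho\sqrt Q/(a\eta)$ for every $\eta>0$.
\item[(c)] The function $\zeta(x)=m_{t,x}(A)/a$ satisfies $\lambda_t[1]=\nu[\zeta]\ge1$ and $\nu[|\zeta-1|]\le\rho/a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m$ be a product measure, and suppose that $\sum_i(F(x)-F(x^{\oplus i}))^2\le v$ for all $x$. Then $\log m[e^{s(F-m[F])}]\le s^2v/2$ for all real $s$, by~\cite[Theorem 6.7 and its proof]{BLM}. Hence $m[e^{s|F-m[F]|}]\le2e^{s^2v/2}$. The variational formula for relative entropy, optimized over $s$, shows that every probability measure $m'$ satisfies
\begin{equation}\label{eq:transfer}
m'\bigl[|F-m[F]|\bigr]\le\sqrt{2v\,(D(m'\|m)+1)} .
\end{equation}
Under $\pi_t$, the point $y$ has law $\nu$, and by reversibility the law of $x$ given $y$ is $P_t(y,\cdot)$. We apply~\eqref{eq:transfer} with $m'=P_t(y,\cdot)$ and $m=m_{t,y}$. The average of $D(m'\|m)+1$ over $y$ is $\cH(t)+1\le Q$.

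(a) By~\eqref{eq:beta}, $F=\beta_t(\cdot,y)$ has mean zero under $m_{t,y}$, and we can take $v=8\rho^2\sum_iu_i(y)$. Average over $y$ and use Cauchy--Schwarz.

(b) For $\vartheta\in[-1,1]^n$, let $M(\vartheta)$ be the measure of $A$ under the product measure with mean $\vartheta$. This function is multilinear, and $Z(x,y)=M(\vartheta)$ for $\vartheta=(1-\eps)y+\eps\rho x$. Bessel's inequality gives $\sum_i(1-\vartheta_i^2)(\partial_iM(\vartheta))^2\le\frac14$, and here $1-\vartheta_i^2\ge\eps/2$. Therefore
\[
\sum_i\bigl(Z(x,y)-Z(x^{\oplus i},y)\bigr)^2=4\eps^2\rho^2\sum_i(\partial_iM(\vartheta))^2\le2\rho^2 .
\]
By multilinearity, the mean of $Z(\cdot,y)$ under $m_{t,y}$ is $\bar Z(y)=(T^\mu_{\eps(1-\rho^2)}\one_A)(y)$. So~\eqref{eq:transfer} gives $\pi_t[|Z-\bar Z|]\le2\rho\sqrt Q$.

Next, $\bar Z(y)$ is an average, over a random set $S$, of the density $\alpha_S(y)$ of the section through $y$ with free coordinates $S$. For each $S$ we have $\nu[1/\alpha_S]\le1/a$, as in~\eqref{eq:sizebias}. Jensen's inequality gives $\nu[1/\bar Z]\le1/a$, and so $\nu(\bar Z<2a\eta)\le2\eta$. Now apply Markov's inequality to $|Z-\bar Z|$.

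(c) Let $f=\one_A$. In the Fourier--Walsh basis, $m_{t,x}(A)=\sum_S\rho^{|S|}\hat f(S)\prod_{i\in S}x_i$. Thus $\nu[\zeta]=a^{-2}\sum_S\rho^{|S|}\hat f(S)^2\ge1$, and $\nu[(\zeta-1)^2]\le a^{-3}\rho^2\mu[f^2]=\rho^2/a^2$.
\end{proof}

\subsection{Halving Part}
Let $\eta=c\delta/\Lambda$, where $c\le1/100$ is a positive absolute constant to be fixed below, and set
\[
\ell=\log\frac1{a\eta^2},\qquad\tau=\frac{64\ell}{a\eta^2}.
\]
By Lemmas~\ref{lem:level1} and~\ref{lem:errors}(a), we can choose $t_0=\frac14\log n+O_c(\Lambda)$ so that
\begin{equation}\label{eq:t0}
2e^{-t_0}\sqrt Q\le a\eta^2\qquad\text{and}\qquad\int_{t_0}^\infty\pi_t[|\beta_t|]\,dt\le\eta .
\end{equation}
From now on all times are at least $t_0$. In particular $\rho\le a\eta$, and $1\le\lambda_t[1]\le1+\eta$. For $L\ge1$ and $h:A\times A\to\mathbb R$, define
\[
J_L(t)=\lambda_t\bigl[(g_t-L)_+\bigr],\qquad\cD_t(h)=\frac1a\,\underset{x\sim\nu}{\E}\,\cD_{m_{t,x}}(h(x,\cdot)),\qquad{\rm err}(t,t')=\int_t^{t'}\pi_s[|\beta_s|]\,ds .
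\]

\begin{lemma}\label{lem:budget}
\begin{itemize}
\item[(a)] $J_L(t')\le J_L(t)+{\rm err}(t,t')$ whenever $t\le t'$.
\item[(b)] If $s\ge3$, then every time interval of length $\tau$ contains a time $t$ with $\cD_t(\sqrt{g_t\wedge e^s})\le4s/\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Approximate $(r-L)_+$ uniformly by convex $C^1$ functions $\Phi$ with $\Phi(0)=0$ and $0\le\Phi'\le1$. These satisfy $0\le r\Phi'(r)-\Phi(r)\le r$. Now integrate Lemma~\ref{lem:evolution}.

(b) Let $L=e^s$. Take $\Phi(r)=r\log r$ for $r\le L$, and $\Phi(r)=r\log L+r-L$ for $r>L$. Then $r\Phi'(r)-\Phi(r)=r\wedge L$ and $-1/e\le\Phi(r)\le(s+1)r$. Since $\Phi''(r)=r^{-1}\one_{\{r<L\}}$, we have
\[
B_\Phi(r,r')\ge B_\Phi(r\wedge L,r'\wedge L)\ge\bigl(\sqrt{r\wedge L}-\sqrt{r'\wedge L}\bigr)^2,
\]
where the last step uses $\log z\ge1-1/z$. Integrating Lemma~\ref{lem:evolution} over the interval gives
\[
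\frac12\int\cD_t\bigl(\sqrt{g_t\wedge L}\bigr)\,dt\le(s+1)+\frac{1+\eta}e+\eta\le2s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:halving}
If $s\ge16\ell$, then $J_{e^{s/2}}(t'+\tau)\le J_{e^s}(t')+20\eta+{\rm err}(t',t'+\tau)$.
\end{lemma}
\begin{proof}
Choose $t\in[t',t'+\tau]$ as in Lemma~\ref{lem:budget}(b), and let
\[
h=\Bigl(\sqrt{g_t\wedge e^s}-\tfrac12e^{s/4}\Bigr)_+,\qquad\eps=\frac{16\ell}s\le1 .
\]
Then $h^2\le g_t$, and $\eps\cD_t(h)\le64\ell/\tau=a\eta^2$. For each $x$, the function $h(x,\cdot)$ is supported on $\{g_t(x,\cdot)>\frac14e^{s/2}\}$. Since $m_{t,x}[\one_Ag_t(x,\cdot)]=a\le1$, this set has $m_{t,x}$-measure at most $4e^{-s/2}\le e^{-s/4}$. Apply Lemma~\ref{lem:biased}(b) with $m=m_{t,x}$ and $\sigma=e^{-s/4}$, divide by $a$, and average over $x\sim\nu$. With $Z$ as in Lemma~\ref{lem:errors}(b), we get
\[
\lambda_t[h^2Z]\le\eps\cD_t(h)+e^{-\ell}\lambda_t[h^2]\le2a\eta^2 .
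\]
By Lemma~\ref{lem:errors}(b) and~\eqref{eq:t0}, it follows that
\[
\lambda_t[h^2]\le\pi_t(Z<a\eta)+\frac{\lambda_t[h^2Z]}{a\eta}\le5\eta .
\]
Pointwise, $(g_t-e^{s/2})_+-(g_t-e^s)_+\le4h^2$. Hence $J_{e^{s/2}}(t)\le J_{e^s}(t)+20\eta$. Finally, use Lemma~\ref{lem:budget}(a) on $[t',t]$ and on $[t,t'+\tau]$.
\end{proof}

Let $N\ge0$ be the least integer with $s_0:=2^N\cdot16\ell\ge Q/\eta$. Then $N\le C(\Lambda+\log(1/c))$, so we can fix $c$ small enough that $(40N+13)\eta\le\delta$. By~\eqref{eq:Hg} and the bound $r\log r\ge-1/e$, we have $\pi_t[(\log g_t)_+]\le\cH(t)+1\le Q$. Markov's inequality gives $J_{e^{s_0}}(t_0)\le\pi_{t_0}(\log g_{t_0}>s_0)\le\eta$. We apply Lemma~\ref{lem:halving} $N$ times, and then Lemma~\ref{lem:budget}(a). By~\eqref{eq:t0} the error terms add up to at most $\eta$. Therefore, with $L=e^{16\ell}$,
\begin{equation}\label{eq:Jsmall}
J_L(t)\le(20N+2)\eta\qquad\text{for all }t\ge t_0+N\tau .
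\end{equation}

\subsection{Poincar\'e Part}
Write $\Delta(t)=\|p_t-q_t\|_{L^1(\nu\otimes\nu)}=\lambda_t[|g_t-1|]$. By Lemma~\ref{lem:budget}(b), there is a time $t\in[t_0+N\tau,t_0+(N+1)\tau]$ at which $h=\sqrt{g_t\wedge L}$ satisfies $\cD_t(h)\le a\eta^2$.

Fix $x$ and suppress it from $g_t$ and $h$. Let $\omega$ be the restriction of $m_{t,x}/a$ to $A$, a measure of total mass $\zeta=\zeta(x)$. Put $\gamma=\omega[(g_t-L)_+]\in[0,1]$, so that $\omega[h^2]=1-\gamma$, and let
\[
I(x)=\sum_{y,y'\in A}\omega(y)\omega(y')\,|h(y)^2-h(y')^2| .
\]
Factor the difference of squares, and apply Cauchy--Schwarz and Lemma~\ref{lem:biased}(a). This gives
\[
\nu[I]\le\bigl(2\cD_t(h)/a\bigr)^{1/2}\bigl(4\nu[\zeta]\bigr)^{1/2}\le4\eta .
\]
On the other hand, summing over $y'$ inside the absolute value shows that $I(x)\ge\omega[|\zeta h^2-(1-\gamma)|]$. Therefore
\[
\omega[|g_t-1|]\le\gamma+\omega[|h^2-1|]\le\gamma+I(x)+|\zeta-1|+\gamma\zeta\le I(x)+2|\zeta-1|+2\gamma .
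\]
The average of $\gamma$ over $x\sim\nu$ is $J_L(t)$. So Lemma~\ref{lem:errors}(c) and~\eqref{eq:Jsmall} give $\Delta(t)\le(40N+10)\eta$.

At all times we have $\Delta=2J_1+\lambda[1]-1$. By Lemma~\ref{lem:budget}(a), for every $t'\ge t$,
\[
\Delta(t')\le\Delta(t)+3\eta\le\delta .
\]
Since $t\le t_0+(N+1)\tau\le\frac14\log n+C\Lambda^4/(a\delta^2)$, the theorem follows.\qed

\section{Proofs of Theorems~\ref{thm:cutoff} and~\ref{thm:additive}}\label{sec:cutoff}
Let $d^{\rm cube}(t)=\frac12\mu[|q_t(x,\cdot)-1|]$, which does not depend on $x$. By~\cite{DGM}, or by the central limit theorem, $d^{\rm cube}(\frac12\log n+s)\to\Theta(s)$ uniformly for bounded $s$. We first show that $\mu$ can be replaced by $\nu$ here, for most $x$.

\begin{lemma}\label{lem:restrict}
$\displaystyle\underset{x\sim\nu}{\E}\,\Bigl|\tfrac12\nu\bigl[|q_t(x,\cdot)-1|\bigr]-d^{\rm cube}(t)\Bigr|\le\frac{e^{n\rho^2/2}}{a\sqrt n}$.
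\end{lemma}
\begin{proof}
Let $f=\one_A$ and $F(z)=\frac12|\prod_i(1+\rho z_i)-1|$. The difference inside the absolute value is $(F*f)(x)/a-\mu[F]$, where $*$ is convolution on the cube. Since $F$ is symmetric in its coordinates, $\hat F(S)^2\le\mu[F^2]/n$ for $1\le|S|\le n-1$. Since $f$ is increasing, $|\hat f([n])|\le\hat f(\{i\})$ for every $i$, and so $\hat f([n])^2\le a/n$. By Parseval's identity,
\[
\mu\bigl[(F*f-a\mu[F])^2\bigr]=\sum_{S\ne\varnothing}\hat F(S)^2\hat f(S)^2\le\frac{2a}n\,\mu[F^2].
\]
Now use Cauchy--Schwarz, $\nu\le\mu/a$, and $\mu[F^2]\le\frac14(1+\rho^2)^n$.
\end{proof}

To pass to discrete time, write $P=\frac12(I+\widetilde P)$, where $\widetilde P$ is the non-lazy censored walk. Then
\begin{equation}\label{eq:mixture}
P^k=\sum_j\Pp\bigl({\rm Bin}(k,\tfrac12)=j\bigr)\widetilde P^j,\qquad P_t=\sum_j\Pp\bigl({\rm Poi}(\tfrac{nt}2)=j\bigr)\widetilde P^j .
\end{equation}

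\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Fix $s\in\mathbb R$. Let $k=\lfloor\frac12n\log n+sn\rfloor$ and $t=k/n$. We claim that
\begin{equation}\label{eq:discrete}
\underset{x\sim\nu}{\E}\,\bigl\|P^k(x,\cdot)-q_t(x,\cdot)\nu\bigr\|_{\ell^1}\to0 .
\end{equation}
Let $\phi_v$ be the centered Gaussian density of variance $v$, and fix $\eps>0$. The Fourier transform of $\phi_1$ has no zeros. So by Wiener's theorem~\cite[Theorem 9.5]{Rudin}, there are finitely many reals $c_l,r_l$ with
\[
\Bigl\|\phi_{1/2}-\sum_lc_l\,\phi_1(\cdot-r_l)\Bigr\|_{L^1(\mathbb R)}\le\eps .
\]
In particular $|\sum_lc_l-1|\le\eps$. Define $t_l$ by $nt_l/2=k/2+r_l\sqrt{k/2}$. By~\eqref{eq:mixture} and the local limit theorems for the binomial and Poisson laws, uniformly in $x$,
\[
\Bigl\|P^k(x,\cdot)-\sum_lc_lP_{t_l}(x,\cdot)\Bigr\|_{\ell^1}\le\eps+o(1).
\]

For fixed $\delta$, the hypothesis on $a_n$ gives $\Lambda^4/(a\delta^2)=o(\log n)$. Theorem~\ref{thm:kernel} therefore yields $\|p_{t_l}-q_{t_l}\|_{L^1(\nu\otimes\nu)}\to0$. Next, $|t_l-t|=O(\sqrt{\log n/n})$ and $n\rho^2=O(1)$. With $\rho_l=e^{-t_l}$, this gives
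\[
\|q_{t_l}-q_t\|^2_{L^2(\mu\otimes\mu)}=(1+\rho_l^2)^n-2(1+\rho\rho_l)^n+(1+\rho^2)^n=O(|t_l-t|).
\]
Since $\nu\otimes\nu\le a^{-2}\mu\otimes\mu$, we get $\|q_{t_l}-q_t\|_{L^1(\nu\otimes\nu)}\to0$. Also $\lambda_t[1]\to1$, by Lemma~\ref{lem:errors}(c). So the left side of~\eqref{eq:discrete} has limit superior at most $2\eps$, which proves the claim.

By~\eqref{eq:discrete} and Lemma~\ref{lem:restrict}, $\E_{x\sim\nu}|d_x(k)-\Theta(s)|\to0$ for each fixed $s$. The function $d_x$ is non-increasing with values in $[0,1]$, and $\Theta$ decreases continuously from $1$ to $0$. Hence the supremum over all $k$ is controlled, up to any prescribed error, by finitely many values of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $\delta'\in(0,1/2)$. The time in Theorem~\ref{thm:kernel}, for the error $\delta'$, is at most
\[
\tfrac12\log n+O_{\delta'}\bigl(a^{-1}\log^4(e/a)\bigr).
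\]
Indeed, $\Lambda^4\le C(\log\log n)^4+O_{\delta'}(\log^4(e/a))$. If $\log n\ge C_1(a\delta'^2)^{-2}$ for a large absolute constant $C_1$, the term $(\log\log n)^4$ adds at most $\frac14\log n$ to the time. Otherwise $\log\log n=O_{\delta'}(\log(e/a))$.

For $t\ge\frac12\log n+\log(2/(a\delta'))$ we also have $\|q_t-1\|_{L^1(\nu\otimes\nu)}\le a^{-1}(e^{n\rho^2}-1)^{1/2}\le\delta'$. So there is an integer $k\le\frac12n\log n+O_{\delta'}(na^{-1}\log^4(e/a))$ with
\[
\E_{x\sim\nu}\|P_{k/n}(x,\cdot)-\nu\|_{\ell^1}\le2\delta' .
\]

The law ${\rm Bin}(k,\frac12)$ is that of a ${\rm Poi}(k/2)$ variable conditioned on its sum with an independent copy being $k$. By Stirling's formula it is pointwise at most $C_0$ times the law ${\rm Poi}(k/2)$, for an absolute constant $C_0$. Thus $P^k\le C_0P_{k/n}$ entrywise, by~\eqref{eq:mixture}. It follows that $P^k(x,\cdot)$ is the sum of a measure bounded by $C_0\nu$ and a measure whose mass, averaged over $x$, is at most $2C_0\delta'$. By laziness and Theorem~\ref{thm:FF}, the non-trivial eigenvalues of $P$ lie in $[0,1-\frac a{2n}]$. Hence
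\[
\E_{x\sim\nu}d_x(k+j)\le2C_0\delta'+C_0e^{-ja/(2n)}.
\]
Take $\delta'=\delta/(4C_0)$ and $j=\lceil2na^{-1}\log(2C_0/\delta)\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm:worst}}\label{sec:worst}
The construction follows the principle of Aldous's example of a chain without cutoff (see~\cite[Chapter 18]{LP}): after a long deterministic phase, the walk makes one irreversible random choice.

Split the coordinates into a block $U$ of size $r=\lfloor n^{1/4}\rfloor$, a block $V$ of size $\lfloor\log^2n\rfloor$, a single coordinate $z$, and the remaining block $W$. Call a set of coordinates \emph{full} if all of them equal $1$. The quantity $w(y)=-\sum_{i\in U}y_i$ will serve as a timer. Let
\[
A=\{V\cup W\text{ full}\}\cup\{w\le r^{0.8},\ W\text{ full}\}\cup\{w\le r^{0.8},\ V\cup\{z\}\text{ full}\}\cup\{w\le r^{0.6}\}.
\]
This set is increasing, and $\mu(A)\to1$. We compare the censored walk with uncensored (\emph{free}) evolutions that use the same clocks and the same resampled values. The censored walk always lies above a free evolution started from its current state. We consider only times up to $\log n$. The following two facts hold with probability $1-o(1)$, uniformly in the initial state.
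\begin{itemize}
\item[(i)] A free evolution of $U$ from the timer value $w_0$ satisfies $|w-e^{-t}w_0|\le r^{0.55}$ at all times $t$. This is Hoeffding's inequality with a union bound over a fine grid of times.
\item[(ii)] A free evolution of $V$ or $W$ from a non-full state never becomes full. Indeed, for a block of size $b\ge\lfloor\log^2n\rfloor$, the expected number of entries into the full state is $O(1/b)$.
\end{itemize}
A move in $V$ or $W$ can be rejected only when that block is full. So by (ii), once either block is non-full, it evolves freely and stays non-full. By (i), no move at all is rejected after the time $t^*=0.4\log r+2$. If initially $w\le r^{0.9}$, then no move is rejected after $t'=0.3\log r+2$. Here and below we omit the words ``with probability $1-o(1)$''.

Suppose that initially $w>r^{0.9}$, and let $\sigma$ be the first time at which $w\le r^{0.8}$. Until then $V\cup W$ is frozen in the full state, while $U$ and $z$ evolve freely and independently. By (i), $0.1\log r-1\le\sigma\le0.2\log r+1$, so the value of $z$ at time $\sigma$ is asymptotically uniform. Put $\xi=(\log n)^{-3}$. By (i) again, $w\le r^{0.8}$ at all times after $\sigma+\xi$. A move in $U$ can be rejected only at one of the two thresholds. So applying (i) from the first time at which $w\le\frac12r^{0.8}$ shows that $w>r^{0.6}$ until time $\sigma+0.2\log r-1$.

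\smallskip
\noindent\textbf{Case 1: $z=1$ at time $\sigma$.} No clock of $V\cup\{z\}$ rings during $[\sigma,\sigma+2\xi]$. In the second half of this interval all moves in $W$ are allowed, and $W$ becomes non-full. Hence no move in $W$ is rejected after $t'$.

\smallskip
\noindent\textbf{Case 2: $z=-1$ at time $\sigma$.} The clock of $z$ does not ring during $[\sigma,\sigma+1/\log n]$, so $W$ stays full there. From time $\sigma+\xi$ moves in $V$ are allowed, and $V$ becomes non-full within this interval. After that, $W$ must remain full as long as $w>r^{0.6}$.

\smallskip
Now let $t=\frac12\log n+\theta\log r$ with $\theta$ in a compact subset of $(0.3,0.4)$. This covers the times $c\log n$ in the statement.

For the lower bound, start with $w=r$. Then $\sigma\ge0.2\log r-1$, so in Case 2 the block $W$ is full at time $0.4\log r-2$. Comparison with a free evolution from that time shows that, at time $t$, the sum of the coordinates in $W$ is at least of order $r^{0.4-\theta}\sqrt n$. Such a sum has probability $o(1)$ under $\nu$. Hence the distance at time $t$ is at least $\frac12-o(1)$.

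For the upper bound, start anywhere, and let $\widetilde X$ be the free evolution from the state at time $t'$. Since $t-t'-\frac12\log n\to\infty$, the law of $\widetilde X_t$ is within $o(1)$ of $\mu$, and hence of $\nu$. With probability at least $\frac12-o(1)$, no move in $W$ is rejected after $t'$, and then the censored walk agrees with $\widetilde X$ on $W$. Since $t-t^*\ge1.5\log r$, each of the other $O(r)$ coordinates is resampled during $[t^*,t]$, when nothing is rejected. So the two processes agree on these coordinates too. The distance at time $t$ is therefore at most $\frac12+o(1)$.\qed

\section{Conclusion and open problems}\label{sec:open}
From a typical starting point, censoring to a dense increasing set has no asymptotic effect on convergence to equilibrium. From the worst starting point it can change the leading constant and destroy cutoff. The set in Theorem~\ref{thm:worst} is very inhomogeneous, and it remains open whether worst-case cutoff holds for sets invariant under a transitive group of coordinate permutations, or for the percolation crossing event. Our argument does not reach these questions, because Lemma~\ref{lem:HR} uses the stationarity of the starting point.

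We also do not know whether our comparison theorems hold without any dependence on the dimension. Is $\sup_t\cH(t)$ bounded in terms of $a$ alone? Does $\|p_t-q_t\|_{L^1(\nu\otimes\nu)}$ tend to zero as $t\to\infty$, uniformly in $n$ and in $A$ of a given density? The term $\frac14\log n$ in Theorem~\ref{thm:kernel} arises only from Lemma~\ref{lem:errors}(a), which ignores cancellation in $\beta_t$.

\end{document}
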